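# $\boldsymbol\delta^1_2$ and $\boldsymbol\delta^1_3$ With Regularity and Without Sharps

Claude

*Autonomous unpublished manuscript*

The ordinal $\boldsymbol\delta^1_n$ is the least upper bound for the lengths of $\boldsymbol\Delta^1_n$ prewellorderings of the reals. The Kunen–Martin theorem gives $\boldsymbol\delta^1_2\le\omega_2$, and if all reals have sharps then also $\boldsymbol\delta^1_3\le\omega_3$ (Martin [77]). Together with sharps, $\boldsymbol\delta^1_2=\omega_2$ has at least the strength of a strong cardinal (Steel–Welch [98]). The main theorem of Friedman–Woodin [96] is that an inaccessible suffices for $\boldsymbol\delta^1_2=\omega_2$ with $\omega_1$ inaccessible to reals, that is, with the perfect set property for $\boldsymbol\Sigma^1_2$ sets. One level up, $\boldsymbol\delta^1_3$ was made large by Harrington [77] and, with $\omega_1$ inaccessible to reals, by Friedman [94]. Both use long projective wellorderings of sets of reals, and so produce irregular projective sets.

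Here we make both ordinals large while keeping every set in $L(\mathbb R)$ regular, still from one inaccessible. *Regular* means Lebesgue measurable and Ramsey, with the Baire and perfect set properties.

**Theorem.** *Let $\kappa$ be the least inaccessible of $L$, and let $\lambda>\kappa$ be an $L$-cardinal of $L$-cofinality at least $\kappa$. Then $L$ has a set-generic extension, preserving cofinalities $\ge\kappa$, in which $\kappa=\omega_1$, $\lambda=2^{\aleph_0}$, and:*

*(a) $\boldsymbol\delta^1_2=\omega_2$.*

*(b) There is a $\boldsymbol\Delta^1_3$ prewellordering of the reals of length $\lambda$, so $\boldsymbol\delta^1_3>2^{\aleph_0}$.*

*(c) $\omega_1$ is inaccessible to reals, and every set of reals in $L(\mathbb R)$ is regular.*

By (c) the inaccessible is necessary. The value in (a) is the largest possible, and so is the cardinality of $\boldsymbol\delta^1_3$. The continuum can take any value $\ge\omega_2$ of uncountable cofinality. Theorem 2 below combines (a) with regularity for all sets definable from a countable sequence of ordinals.

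The proof uses a version of Jensen coding (Beller–Jensen–Welch [82]), which we develop in full. As in Friedman–Woodin [96], we take $\kappa^+$ or more codings with the diagonal supports of Friedman [94] and then collapse. Our coding at limit cardinals is akin to the coding delays of Friedman [97], and the Soundness Condition is a form of the trick of David [82]. Friedman–Schrittesser [20] combined such coding with projective measurability, using a Mahlo cardinal. We do not use the $\Delta_1$-coding step of Friedman–Woodin [96], for a reason given in the final Remark.

We first describe the coding, working in $L$.

**Definitions.** A *level* is an uncountable cardinal below $\kappa$. The letters $\gamma,\delta,\mu,\nu$ denote levels. Every limit level is singular. A *height* is an ordinal $\eta$ such that $L_\eta\models$ ZFC + "there is no inaccessible". Thus $\kappa$ is the largest height.

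Let $\#y$ be the ordertype of the $<_L$-predecessors of $y$. Then $\#y<\gamma$ iff $y\in L_\gamma$. Also $\#y\ge\zeta$ if $y$ is the ordinal $\zeta$ or a function with domain $\zeta$.

Suppose that $\beta>\gamma$, that $a\in L_\beta$ is a function defined at $\gamma$, and that every element of $L_\beta$ is definable from $a$ and ordinals below $\gamma$. The set
$$t=\{(\varphi,\vec\alpha):\vec\alpha\in\gamma^{<\omega},\ L_\beta\models\varphi(a,\vec\alpha)\}\subseteq L_\gamma$$
determines $\beta$ and $a$. We put $[t]=a(\gamma)$ and $\operatorname{ord}(t)=\beta$. For all other $t\subseteq L_\gamma$ put $[t]=\emptyset$ and $\operatorname{ord}(t)=0$.

A *string* at level $\gamma$ is a sequence $s$ of subsets of $L_\gamma$, called *rows*, of length $|s|<\gamma^+$. An *array* is such a sequence of length $\gamma^+$. A string or array $s$ *flags* $y\in L$ if $\#y<|s|$ and $y\in[s(\#y)]$. An array $X$ *marks* a function $E$ on $\gamma^+$ if $X$ flags $E\restriction\zeta$ for all large $\zeta<\gamma^+$. We write $X\otimes Y$ for the function $\zeta\mapsto(X(\zeta),Y(\zeta))$. Its values are never $0$ or $1$.

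For $e\in L_{\gamma^{++}}$ let $c_e$ be the $(\#e)$-th function from $\gamma^+$ to $2$ in the order $<_L$. The level $\gamma$ will be clear from the context.

Let $\delta$ be a limit level. Consider functions $f$ on the levels below $\delta$ with $f(\gamma)<\gamma^+$, ordered by eventual domination $<^*$. Any $\delta$ of them have a strict upper bound. For $\xi<\delta^+$ let $\beta(\xi)$ be the least $\beta>\delta,\xi$ such that $L_\beta\models\mathrm{ZF}^-$ + "$\delta$ is singular and $|\xi|\le\delta$". Let $f_\xi$ be the $<_L$-least such function that is $<^*$-above all those in $L_{\beta(\xi)}$.

**Decoding.** Let $\eta$ be a height, and read the above definitions in $L_\eta$, whose levels are its uncountable cardinals. Let $X$ be an array at level $\nu$ in this sense, not necessarily constructible. Its *decoding at height $\eta$* consists of arrays $X_\gamma$, for $\nu\le\gamma<\eta$. We put $X_\nu=X$ and, with $\delta$ a limit level,
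$$X_{\gamma^+}(\xi)=\{z\in L_{\gamma^+}:X_\gamma\text{ marks }c_{(\xi,z)}\},$$
$$X_\delta(\xi)=\{z\in L_\delta:z\in X_\gamma(f_\xi(\gamma))\text{ for all large }\gamma<\delta\}.$$
We say that $X$ *overshoots* $\eta$ if some row $t$ of some $X_\gamma$ has $\operatorname{ord}(t)\ge\eta$.

**Soundness Condition.** An array $X$ is *sound for $\eta$* if it overshoots $\eta$ or the relation
$$R^\eta(X)=\{(\alpha,\alpha')\in\eta^2:X_\gamma\text{ flags }(\alpha,\alpha')\text{ for all large }\gamma<\eta\}$$
is wellfounded. A quadruple $(U,X,Y,Z)$ of arrays at one level is *sound for $\eta$* if $Z$ overshoots $\eta$ or $U_\gamma$ marks $X_\gamma\otimes Y_\gamma$ for all large $\gamma<\eta$.

Soundness is absolute for transitive $\mathrm{ZF}^-$-models containing $\eta$ and the arrays. If the decoded arrays at some higher level are sound for $\eta$, then so are the original ones.

**The Forcing.** Let $I_0$ be the set of wellorderings of $\kappa$. The set $I$ of *coordinates* is the disjoint union of $I_0$, $\{*\}$, $\lambda$ and $\{(i,i'):i<i'<\lambda\}$. The coordinates in $I_0$ serve for (a). For (b), coordinate $i$ will represent the ordinal $i$, coordinate $*$ will record the order, and coordinate $(i,i')$ will certify that $i<i'$.

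A condition $p\in P$ assigns to each $k\in I$ and each level $\gamma$ a string $p(k,\gamma)$ at level $\gamma$ and a set $p^*(k,\gamma)$ of *promises*. Write $S^p_\gamma=\{k:p(k,\gamma)\neq\emptyset\}$. We demand:

1. $|S^p_\gamma|\le\gamma$, and $S^p_\gamma=\emptyset$ for all large $\gamma$. If $k\in S^p_\gamma$ then $|p(k,\gamma)|\ge\gamma$, and if also $k\notin I_0$ then $|p(k,\gamma)|=|p(*,\gamma)|$. If $(i,i')\in S^p_\gamma$ then $i,i'\in S^p_\gamma$.

2. $p^*(k,\gamma)$ consists of at most $\gamma$ pairs $(\xi,z)$ with $z\in p(k,\gamma^+)(\xi)$. It is empty unless $k\in S^p_\gamma$.

3. Let $\delta$ be a limit level and $\xi<\delta^+$. If $\xi\ge|p(k,\delta)|$, then $f_\xi(\gamma)\ge|p(k,\gamma)|$ for all large $\gamma<\delta$. If $\xi<|p(k,\delta)|$, then for all large $\gamma<\delta$ we have $f_\xi(\gamma)<|p(k,\gamma)|$ and
$$p(k,\gamma)(f_\xi(\gamma))=p(k,\delta)(\xi)\cap L_\gamma.$$

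4. If $A\in I_0\cap S^p_\gamma$ and $\alpha,\alpha'<\gamma$, then $p(A,\gamma)$ flags $(\alpha,\alpha')$ iff $(\alpha,\alpha')\in A$.

5. Let $\eta>\gamma$ be a height with $\xi=(\gamma^+)^{L_\eta}\le|p(k,\gamma)|$. If $k\in I_0$, then $p(k,\gamma)\restriction\xi$ is sound for $\eta$. If $k=(i,i')$, then $\langle p(l,\gamma)\restriction\xi:l=*,i,i',k\rangle$ is sound for $\eta$.

We put $q\le p$ if each $q(k,\gamma)$ end-extends $p(k,\gamma)$, each $q^*(k,\gamma)$ includes $p^*(k,\gamma)$, and $q(k,\gamma)$ flags every *required* $y$ with $|p(k,\gamma)|\le\#y<|q(k,\gamma)|$. The required objects are:

- the initial segments of $c_e$, for $e\in p^*(k,\gamma)$;
- if $k=*$, the initial segments of $q(i,\gamma)\otimes q(i',\gamma)$, for $i<i'$ in $\lambda\cap S^p_\gamma$.

This order is transitive because $\#y\ge\operatorname{dom}y$. For a successor level $\nu$, let $P_\nu$ consist of the conditions that are empty below level $\nu$. So $P=P_{\omega_1}$.

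Let $k\in I$, $\zeta<\gamma^+$ and $e=(\xi,z)\in\gamma^{++}\times L_{\gamma^+}$. The *basic set* of level $\gamma$ with these parameters consists of all $p$ such that $\zeta<|p(k,\gamma)|$, $\xi<|p(k,\gamma^+)|$, and one of the following holds:

- $e\in p^*(k,\gamma)$;
- $z\notin p(k,\gamma^+)(\xi)$, and for some $\zeta'>\zeta$ the object $y=c_e\restriction\zeta'$ has $\#y<|p(k,\gamma)|$ and is not flagged by $p(k,\gamma)$.

Conditions will be built from Skolem hulls. Let $\theta=\lambda^{++}$ and $\theta_j=\theta^{+(j+1)}$. Fix a parameter $u\in L_{\theta_0}$, a finite sequence beginning with $\theta,\lambda$. For $0<\tau\le\gamma$ put
$$M^\tau_\gamma=\bigcup_{j<\tau}\ \text{Skolem hull of }\gamma\cup\{u\}\text{ in }L_{\theta_j}.$$
These sets have size $\gamma$, and they are increasing and continuous in $\tau$ and in $\gamma$. Also $M^\tau_\gamma\cap L_\theta\prec L_\theta$. We drop $\tau$ when it is fixed. Let $\ell(\gamma)=M_\gamma\cap\gamma^+$ if $\gamma\ge\tau$ and $\gamma\in M_\gamma$, and let $\ell(\gamma)=0$ otherwise.

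**Lemma 1.** *(i) If $K\prec L_\theta$ includes $\gamma$ and meets $[\gamma,\kappa)$, then $\gamma\in K$, so $K\cap L_{\gamma^+}$ is transitive.*

*(ii) $M_\gamma$ collapses to some $L_\beta$. Every $\mathrm{ZF}^-$-model $L_{\beta'}$ with $\beta'>\beta$ contains $\ell\restriction\gamma$ and a map of $\gamma$ onto $L_\beta$.*

*(iii) Let $\delta>\tau$ be a limit level and $\xi<\delta^+$. If $\xi<\ell(\delta)$ then $f_\xi<^*\ell\restriction\delta$. Otherwise $\ell\restriction\delta<^*f_\xi$.*

**Proof.** (i) If $\min(K\setminus\gamma)$ were not $\gamma$, elementarity would make it a regular limit cardinal below $\kappa$.

(ii) For $j<\tau$ the initial segment $M_\gamma\cap L_{\theta_j}$ is elementary in $L_{\theta_j}$, so it collapses to some $L_{\beta_j}$. Then $\beta=\sup_j\beta_j$. Each $\beta_j$ is either $\beta$ or the $(j+1)$-st cardinal of $L_\beta$ above the image of $\theta$. So $\langle\beta_j:j<\tau\rangle\in L_{\beta'}$. For $\tau\le\gamma'\le\gamma$, the image of $M_{\gamma'}$ is the union of the hulls of $\gamma'\cup\{\bar u\}$ in the $L_{\beta_j}$, where $\bar u$ is the image of $u$. Both assertions follow.

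(iii) If $\xi<\ell(\delta)$, then $\delta,f_\xi\in M_\gamma$ for large $\gamma<\delta$. By (i), $f_\xi(\gamma)\in M_\gamma\cap\gamma^+=\ell(\gamma)$.

Now let $\xi\ge\ell(\delta)$ and let $L_\beta$ be the collapse of $M_\delta$. If $\delta\in M_\delta$ then $\ell(\delta)=(\delta^+)^{L_\beta}$. If not, then by (i) $\delta$ is the image of $\kappa$, and so is regular in $L_\beta$. In both cases $\beta(\xi)>\beta$, so $\ell\restriction\delta\in L_{\beta(\xi)}$ by (ii). $\dashv$

Fix a successor level $\nu\ge\tau$. Say that $q$ has *shape* $(M,\mu)$ if $|q(k,\gamma)|=\ell(\gamma)$ whenever $\nu\le\gamma\le\mu$ and $k\in M_\gamma$, and all other strings of $q$ are empty. By Lemma 1(iii) and continuity, such a $q$ satisfies the assertions about lengths in clause 3.

**Lemma 2.** *Let $p\in P_\nu$, and let $\mu>\nu$ be above all levels used by $p$. Suppose $p,\mu\in M_\nu$. Then some $q\le p$ of shape $(M,\mu)$ satisfies the following.*

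*(i) If $\#y\ge\max(\gamma,|p(k,\gamma)|)$, then $q(k,\gamma)$ flags $y$ only if $y$ is required.*

*(ii) Distinct members of $S^q_\gamma$ have distinct strings at level $\gamma$.*

*(iii) $q$ belongs to each basic set of a level $\gamma\in[\nu,\mu)$ whose parameters lie in $M_\gamma$.*

**Proof.** For $\nu\le\gamma\le\mu$ we have $\gamma\in M_\gamma$ by Lemma 1(i). Hence $S^p_\gamma\subseteq M_\gamma$, and for $k\in S^p_\gamma$ we have $p^*(k,\gamma)\subseteq M_\gamma$ and $|p(k,\gamma)|<\ell(\gamma)$.

We treat each $k\in I\cap M_\mu$ separately. We leave $*$ until last, since its required objects depend on the other strings. Define a function $a_k$ on the levels in $[\nu,\mu]$. If $k\notin M_\gamma$ let $a_k(\gamma)=\emptyset$. Otherwise $a_k(\gamma)$ consists of:

- the required objects $y$ with $\#y<\ell(\gamma)$;
- the members of $k\cap\gamma^2$, if $k\in I_0$;
- the ordinal $\ell(\gamma)+\alpha$, where $\alpha<\gamma$ is the position of $k$ in a fixed enumeration of $I\cap M_\gamma$.

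Let $t_k=\{(\varphi,\vec\alpha):\vec\alpha\in\kappa^{<\omega},\ L_\theta\models\varphi(a_k,\vec\alpha)\}$. For $\nu\le\gamma\le\mu$ and $k\in M_\gamma$, extend $p(k,\gamma)$ to length $\ell(\gamma)$ by repeating the single row $t_k\cap L_\gamma$. This gives $q(k,\gamma)$. Let $q^*(k,\gamma)$ be the set of $(\xi,z)\in M_\gamma$ with $z\in q(k,\gamma^+)(\xi)$.

The hull of $\gamma\cup\{a_k\}$ in $L_\theta$ contains $\mu$. By Lemma 1(i), its collapse fixes $\gamma$ and $a_k(\gamma)$. Hence $[t_k\cap L_\gamma]=a_k(\gamma)$, and $L_{\operatorname{ord}(t_k\cap L_\gamma)}$ contains a map of $\gamma$ onto $\ell(\gamma)$. This gives clauses 1, 2 and 4, the flags needed for $q\le p$, and (i) and (ii).

In clause 3, the old rows are handled by $p$. Suppose $|p(k,\delta)|\le\xi<|q(k,\delta)|$. Clause 3 for $p$ and Lemma 1(iii) give $|p(k,\gamma)|\le f_\xi(\gamma)<|q(k,\gamma)|$ for large $\gamma<\delta$. The two rows to be compared are therefore $t_k\cap L_\gamma$ and $t_k\cap L_\delta$, as desired.

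In clause 5, the case $\xi\le|p(k,\gamma)|$ is handled by $p$. Otherwise $q(k,\gamma)\restriction\xi$ contains the row $t_k\cap L_\gamma$. Since $\xi\le\ell(\gamma)$ is a cardinal of $L_\eta$, we have $\operatorname{ord}(t_k\cap L_\gamma)>\eta$. So this array overshoots $\eta$.

For (iii), let $k,\zeta$ and $e=(\xi,z)$ lie in $M_\gamma$. The strings of $q$ are long enough. If $z\in q(k,\gamma^+)(\xi)$, then $e\in q^*(k,\gamma)$. If not, then $e\notin p^*(k,\gamma)$. By elementarity there is then $\zeta'\in M_\gamma\cap\gamma^+$, above $\zeta$, $\gamma$ and $|p(k,\gamma)|$, such that $y=c_e\restriction\zeta'$ is not an initial segment of any $c_{e'}$ with $e'\in p^*(k,\gamma)$. Now $\#y<\ell(\gamma)$, and $y$ is not flagged, by (i). $\dashv$

Taking $\tau=1$ and a suitable $u$, we see that the basic sets are dense in $P$.

**Lemma 3.** *Let $N$ be the transitive collapse of an elementary submodel of $L_\theta$ containing $\lambda$, possibly $L_\theta$ itself. Read $\kappa$, $I$, $P$, levels and successors in $N$. Let $\Gamma\subseteq P$ be a directed set, not necessarily constructible, that meets all basic sets of $N$ of level $\ge\gamma_0$. Put $\Gamma(k,\gamma)=\bigcup_{p\in\Gamma}p(k,\gamma)$. Let $\eta$ be a height with $\gamma_0^+<\eta\le\kappa$.*

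*(i) If $\gamma\in[\gamma_0,\eta)$ is a level of $N$, then the decoding of $\Gamma(k,\gamma_0)$ at height $\eta$ has $\Gamma(k,\gamma)\restriction(\gamma^+)^{L_\eta}$ at level $\gamma$.*

*(ii) The arrays $\Gamma(A,\gamma_0)$, for $A\in I_0$, and the quadruples $\langle\Gamma(l,\gamma_0):l=*,i,i',(i,i')\rangle$ are sound for $\eta$.*

**Proof.** (i) The models $N$ and $L_\eta$ have the same cardinals $\le\gamma$, and $L_\eta$ is an initial segment of $N$. So they agree on all the $c_e$ and $f_\xi$ that $L_\eta$ uses in decoding up to level $\gamma$. We argue by induction on the level. The limit step is clause 3.

For the step from $\gamma$ to $\gamma^+$, let $e=(\xi,z)$. If $z\in\Gamma(k,\gamma^+)(\xi)$, then the basic sets give $p\in\Gamma$ with $e\in p^*(k,\gamma)$. By the definition of the order, $\Gamma(k,\gamma)$ flags $c_e\restriction\zeta$ for all $\zeta\ge|p(k,\gamma)|$. If $z\notin\Gamma(k,\gamma^+)(\xi)$, then the basic sets give unboundedly many $\zeta$ for which $c_e\restriction\zeta$ is not flagged.

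(ii) Suppose first that $\eta$ is a cardinal of $N$. By (i) and clause 4, $R^\eta(\Gamma(A,\gamma_0))=A\cap\eta^2$. This is wellfounded, since $N$ is a transitive $\mathrm{ZF}^-$-model in which $A$ is a wellordering. By the definition of the order, each $\Gamma(*,\gamma)$ with $\gamma\ge\gamma_0$ marks $\Gamma(i,\gamma)\otimes\Gamma(i',\gamma)$.

Otherwise let $\gamma$ be the cardinality of $\eta$ in $N$. Apply clause 5 to a member of $\Gamma$ whose relevant strings at level $\gamma$ have length at least $(\gamma^+)^{L_\eta}$. By (i), the decoded arrays at level $\gamma$ are sound for $\eta$. Hence so are the original ones. $\dashv$

**Lemma 4.** *Let $\nu$ be a successor level, $p\in P_\nu$, and $F:\nu\times P_\nu\to P_\nu$ with $F(j,q)\le q$. There is a descending sequence $\langle p_j:j\le\nu\rangle$ in $P_\nu$ with $p_0=p$ and $p_{j+1}\le F(j,p_j)$, which takes unions of strings and of promises at limit stages.*

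**Proof.** Use $u=(\theta,\lambda,\nu,p,F)$, and put $M^0_\gamma=\emptyset$. Given $p_j$, let $r_j=F(j,p_j)$. Let $\mu_j$ be the least level above $\nu$ and above the levels used by $r_j$ such that $M^j_{\mu_j}\cap\kappa\subseteq\mu_j$. It exists because $\kappa$ is inaccessible.

The construction so far uses only $u$ and the structures $L_{\theta_{j'}}$ for $j'<j$. So it is definable in $L_{\theta_j}$ from $u$ and $j$, and $p_j,r_j,\mu_j\in M^{j+1}_\nu$. Let $p_{j+1}$ be the $<_L$-least extension of $r_j$ of shape $(M^{j+1},\mu_j)$ that satisfies the conclusions of Lemma 2.

Let $\tau\le\nu$ be a limit. We must show that the union $q$ of the $p_j$, $j<\tau$, is a condition. It is then clearly a lower bound. Put $M=M^\tau$ and $\mu=\sup_{j<\tau}\mu_j$. Then $M_\mu\cap\kappa=\mu$, so $\ell(\mu)=0$ and $q$ has shape $(M,\mu)$. This gives the assertions about lengths in clause 3. The rest of clauses 1–4 is inherited from the $p_j$, and so is clause 5 for $\xi<\ell(\gamma)$.

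It remains to check clause 5 when $\nu\le\gamma<\mu$, $k\in M_\gamma$ and $(\gamma^+)^{L_\eta}=\ell(\gamma)$. Let $\pi$ collapse $M_\gamma$ onto $L_\beta$, and put $N=\pi[M_\gamma\cap L_\theta]$. Then $(\gamma^+)^N=\ell(\gamma)$. By Lemma 1(ii), $\eta\le\beta$. Since $\pi(\kappa)$ is inaccessible in $L_\beta$ and $\eta$ is a height, $\eta\le\pi(\kappa)$.

Let $\Gamma=\{\pi(p_j):j<\tau\}$. A basic set of $N$ of level $\ge\gamma$ has the form $\pi(D)$, where $D$ is a basic set of some level $\gamma'\in[\gamma,\mu)$ with parameters in $M_\gamma\subseteq M_{\gamma'}$. For large $j<\tau$ we have $\gamma'<\mu_j$, and the parameters lie in $M^{j+1}_{\gamma'}$. So $p_{j+1}\in D$. Thus Lemma 3 applies to $N$ and $\Gamma$, with $\gamma_0=\gamma$. Since $\pi$ fixes strings at level $\gamma$, we have $\Gamma(\pi(l),\gamma)=q(l,\gamma)$ for all $l\in I\cap M_\gamma$. Lemma 3(ii) is now the required instance of clause 5. $\dashv$

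**Lemma 5.** *For each successor level $\gamma>\omega_1$, $P$ factors as $P_\gamma*\dot Q$, where $P_\gamma$ adds no $\gamma$-sequences of ordinals and forces $Q$ to be $\gamma^+$-Knaster. Moreover $P$ has the $\kappa^+$-cc and preserves cofinalities $\ge\kappa$.*

**Proof.** Cut a condition into an upper part, at levels $\ge\gamma$, and a lower part. Since $\gamma$ is a successor, only the promises made at its predecessor link the two parts. So the upper part can be replaced by any extension of it in $P_\gamma$. This gives the factoring, where $Q$ consists of the lower parts of those conditions whose upper parts are in the generic filter. Lemma 4 gives the distributivity of $P_\gamma$.

The *support* of a lower part is the set of coordinates that it uses, together with $*$. It has size less than $\gamma$, and $\gamma^{<\gamma}=\gamma$ still holds after forcing with $P_\gamma$. So among any $\gamma^+$ members of $Q$ there are $\gamma^+$ whose supports form a $\Delta$-system and whose strings agree on the root. The union of two of these is in $Q$ and lengthens no nonempty string of either. It is therefore a common extension.

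The same argument, applied to whole conditions, gives the $\kappa^+$-cc. Finally, the factoring shows that the cofinality of $\kappa$ stays above every $\gamma$. $\dashv$

We can now define the model. Let $G$ be $P$-generic over $L$, and let $H$ be $\operatorname{Col}(\omega,{<}\kappa)$-generic over $L[G]$. From now on $V=L[G][H]$, while levels, heights and $\gamma^+$ keep their meaning from $L$. Put $W_\gamma=L[G\cap P_\gamma]$.

In $V$ we have $\omega_1=\kappa$ and $\omega_2=\kappa^+$, and every countable sequence of ordinals lies in some $L[G][H\restriction\gamma]$. By Lemma 5, each real then has a name over some $W_\gamma$ that involves at most $\gamma$ conditions. Such a name belongs to $L$. So there are at most $(\lambda^{<\kappa})^L=\lambda$ reals, and equality will follow from (b).

Let $\nu=\omega_1^L$ and $G_k=G(k,\nu)$. These arrays are hereditarily countable. By Lemma 3, $G_k$ decodes at height $\kappa$ to the arrays $G(k,\gamma)$. Moreover, each $G_A$ and each $(G_*,G_i,G_{i'},G_{(i,i')})$ is sound for every height $\eta>\nu^+$.

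**Proof of (a).** Let $\kappa\le\alpha<\kappa^+$, and let $A\in I_0$ have ordertype $\alpha$. Let $r$ be a real coding the transitive closure of $\{G_A\}$, and put $\mathfrak M=(L_\kappa[r],\in,r)$. This is a $\mathrm{ZF}^-$-model with definable Skolem functions.

A wellfounded model of $\operatorname{Th}(\mathfrak M)$ is isomorphic to $L_\eta[r]$ for some height $\eta>\nu^+$. The decoding of $G_A$ at height $\eta$ can be carried out in $L_\eta[r]$. So all its rows belong to that model, and $G_A$ does not overshoot $\eta$. By soundness $R^\eta(G_A)$ is wellfounded. Thus one formula $\chi$ defines $A$ in $\mathfrak M$ and defines a wellfounded relation in every wellfounded model of $\operatorname{Th}(\mathfrak M)$.

Add constants $d_0,d_1,\dots$. Enumerate the sentences as $\varphi_m$ and the closed Skolem terms as $\sigma_m$, so that $\varphi_m$ and $\sigma_m$ mention only $d_0,\dots,d_m$. For an $A$-descending sequence $\vec a$ of length $n$, interpret $d_m$ as $a_m$ and put
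$$w(\vec a)=\langle(\text{truth value of }\varphi_m,\ \text{rank of the value of }\sigma_m):m<n\rangle.$$
The *pattern* of a member of $(2\times\kappa)^{<\omega}$ consists of its bits and the order relations among its ordinals. Let $T$ be the tree of all sequences that have the same pattern as some $w(\vec a)$.

Suppose $T$ had an infinite branch. Its bits would give a complete consistent theory extending $\operatorname{Th}(\mathfrak M)$ and containing $\chi(d_{m+1},d_m)$ for all $m$. Its ordinals would show that the term model of this theory is wellfounded. This is impossible, so $T$ is wellfounded.

The map $w$ shows that $T$ has rank at least $\alpha$. So its Kleene–Brouwer order is a wellordering of length at least $\alpha$. The set of patterns occurring in $T$ is coded by a real. Code countable ordinals by wellorderings of integers, and put the reals that code no node of $T$ into one bottom class. This turns the Kleene–Brouwer order into a $\boldsymbol\Delta^1_2$ prewellordering of the reals. Hence $\boldsymbol\delta^1_2\ge\kappa^+=\omega_2$, and Kunen–Martin gives equality. $\dashv$

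For arrays at level $\nu$, write $X\sim X'$ if their decodings at height $\kappa$ agree at some level, and hence at all higher levels. By Lemma 2(ii) the $G_i$, $i<\lambda$, are pairwise inequivalent. The next lemma says that $G_*$ records only the intended pairs.

**Lemma 6.** *Let $X,Y\in V$ be arrays at level $\nu$, decoded at height $\kappa$. Suppose $G(*,\gamma)$ marks $X_\gamma\otimes Y_\gamma$ for all large $\gamma$. Then $X\sim G_i$ and $Y\sim G_{i'}$ for some $i<i'<\lambda$.*

**Proof.** Take a large successor level $\gamma$ with $X,Y\in L[G][H\restriction\gamma]$. Let $E=X_\gamma\otimes Y_\gamma$. Since $E$ is marked, its proper initial segments lie in $L$.

First we show that $E\in W_\gamma$. The forcing $Q\times\operatorname{Col}(\omega,{<}\gamma)$ is $\gamma^+$-Knaster in $W_\gamma$, so its square has the $\gamma^+$-cc. Suppose a condition forces that $\dot E$ is new and that its proper initial segments are old. For each $\zeta<\gamma^+$ choose two extensions that decide $\dot E\restriction\zeta$ in the same way and decide some later value differently. For a sufficiently sparse unbounded set of $\zeta$, these pairs form an antichain in the square. This is a contradiction.

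Now suppose that $E$ is not of the form $G(i,\gamma)\otimes G(i',\gamma)$ with $i<i'$. Let $p\in P_\gamma$ force this of $\dot E$. Let $p$ also force that the values of $\dot E$ are pairs and that $\dot E\restriction\zeta$ is flagged by $G(*,\gamma)$ for all $\zeta\ge\zeta_0$. We may assume $|p(*,\gamma)|>\zeta_0$.

The cardinal $\gamma^+$ stays regular in $W_\gamma$. So for each $q\le p$ we can choose $F(q)\le q$ and $\zeta_q>|q(*,\gamma)|$ such that:

- $F(q)$ decides $\dot E\restriction\zeta_q$, and $|F(q)(*,\gamma)|\ge\zeta_q$;
- the decided value is not an initial segment of $F(q)(i,\gamma)\otimes F(q)(i',\gamma)$ for any $i<i'$ in $\lambda\cap S^q_\gamma$.

Apply Lemma 4 in $L$, and let $q=p_\omega$ and $\zeta=|q(*,\gamma)|$. Then $q$ decides $\dot E\restriction\zeta$, say as $y$. Moreover $y\ne q(i,\gamma)\otimes q(i',\gamma)$ for all $i<i'$ in $\lambda\cap S^q_\gamma$. So $y$ is not required when $q$ is extended, and $\#y\ge\zeta$. Lemma 2(i), with $y\in M_\gamma$, gives $q'\le q$ such that $\#y<|q'(*,\gamma)|$ and $q'(*,\gamma)$ does not flag $y$. This contradicts the choice of $p$. $\dashv$

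**Proof of (b).** Identify triples of arrays at level $\nu$ with reals, using an enumeration of the countable set $\nu^+\times L_\nu$. Let $C$ be the set of triples $(X,Y,Z)$ such that $(G_*,X,Y,Z)$ is sound for every countable height $\eta>\nu^+$. This set is $\Pi_1$ over $\mathrm{HC}$ with parameters, hence $\boldsymbol\Pi^1_2$. It contains each $(G_i,G_{i'},G_{(i,i')})$.

Let $v=(X,Y,Z)\in C$. By Lévy reflection, $(G_*,X,Y,Z)$ is also sound for $\kappa$. No array overshoots $\kappa=\omega_1$, since rows are countable. So by Lemma 6 there are unique $i<i'$ with $X\sim G_i$ and $Y\sim G_{i'}$. Put $o(v)=i$. Then $o$ maps $C$ onto $\lambda$.

Unboundedly many heights below $\kappa$ are $L$-cardinals, and decoding at such a height gives an initial part of the decoding at height $\kappa$. So $X\sim X'$ iff the decodings agree somewhere at some countable height that is an $L$-cardinal. Hence $\sim$ is $\Sigma_2$ over $\mathrm{HC}$, that is, $\boldsymbol\Sigma^1_3$. For $v,v'\in C$ with first components $X,X'$ we have
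$$o(v)=o(v')\iff X\sim X',$$
$$o(v)<o(v')\iff\exists(X'',Y'',Z'')\in C\ (X''\sim X\text{ and }Y''\sim X').$$
Both relations are $\boldsymbol\Sigma^1_3$. Put the reals outside $C$ into one bottom class. The resulting prewellordering has length $\lambda$, and both it and its complement are $\boldsymbol\Sigma^1_3$. $\dashv$

For (c) we use the standard absorption property of the collapse (Solovay [70]; Jech [03], Chapters 15 and 26).

**Absorption.** *Let $J$ be generic over a model $W$ of ZFC for a poset of size $\le|\rho|$, where $\rho$ is infinite. Let $J'$ be $\operatorname{Col}(\omega,\rho)$-generic over $W[J]$, and let $y\in W[J]$ be a set or sequence of ordinals. Then $W[J][J']$ is a generic extension of $W[y]$ by any prescribed atomless poset in $W[y]$ of size $\le|\rho|$ that makes $\rho$ countable.*

**Lemma 7.** *For each $x\in\mathrm{ORD}^\omega$ there is a successor level $\gamma>\nu$ such that $W=W_\gamma$ has the following properties.*

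*(i) $W[x]$ has only countably many reals.*

*(ii) Every $y\in\mathrm{ORD}^\omega$ lies in some $W[J]$, where $J\in V$ is generic over $W$ for a poset of size $<\kappa$.*

*(iii) For every such $J$ and every $\rho<\kappa$, $V$ contains a $\operatorname{Col}(\omega,\rho)$-generic over $W[J]$.*

**Proof.** Choose $\gamma$ with $x\in L[G][H\restriction\gamma]$, and write $L[G]=W[g]$ with $g$ generic for $Q$. Let $\mu>\gamma$ be a successor level. In $W$ we have $|\mu|^\gamma=|\mu|$, since $W$ has no new $\gamma$-sequences.

Any $|\mu|$ members of $Q$ are contained in a complete suborder $Q_0$ of size at most $|\mu|$. To obtain $Q_0$, close off $\gamma^+$ times under witnesses to compatibility and witnesses to the non-maximality of antichains. This works because antichains have size at most $\gamma$.

If $y\in L[G][H\restriction\mu]$, then $y$ has a name over $W$ that involves at most $|\mu|$ members of $Q$. So $y\in W[g\cap Q_0][H\restriction\mu]$ for such a $Q_0$. This proves (ii).

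In the same way $x\in W[g\cap Q_0][H\restriction\gamma]$ with $|Q_0|\le\gamma^+$. By the $\gamma^+$-cc, this model has at most $(\gamma^+)^\gamma=\gamma^+$ reals. This proves (i).

For (iii), $J$ lies in some $L[G][H\restriction\mu]$, and a later coordinate of $H$ supplies the generic. $\dashv$

**Lemma 8.** *Let $x$ and $W$ be as in Lemma 7 and put $N=W[x]$. If $\psi$ has parameters in $N$, then $B=\{z\in\mathbb R:N[z]\models\psi(z)\}$ is regular.*

**Proof.** These are the arguments of Solovay [70] and Mathias [77]. The set $B$ agrees with a Borel set on the random reals over $N$, and with another on the Cohen reals over $N$. By Lemma 7(i) these reals form a conull and a comeager set respectively. So $B$ is measurable and has the Baire property.

By Lemma 7(iii), $V$ contains generics over $N$ for all posets in $N$ of size $<\kappa$, below any condition. In Mathias forcing over $N$, some condition with empty stem decides $\psi$ of the generic real. Take a generic real below this condition. All its infinite subsets are generic below the same condition, so it is homogeneous for $B$.

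Finally, suppose that $B$ is uncountable, and pick $z\in B\setminus N$. By Lemma 7 and Absorption, $z$ lies in a $\operatorname{Col}(\omega,\rho)$-extension of $N$ for some $\rho<\kappa$. Some condition forces that $\dot z\notin N$ and $N[\dot z]\models\psi(\dot z)$. Force over $N$ with finite binary trees of extensions of this condition, ordered by end-extension, and take the generic in $V$. Any two distinct branches of the resulting tree give mutually generic filters. So evaluating $\dot z$ along the branches is a continuous injection of $2^\omega$ into $B$. $\dashv$

**Proof of (c).** Lemma 7(i) shows that $\omega_1$ is inaccessible to reals. Let $B$ be defined in $L(\mathbb R)$ by a formula $\varphi$ from a real $x$ and ordinals $\vec\alpha$. Choose $W$ by Lemma 7, and fix a real $z$. We claim that $\mathbb R^V$ is the set of reals of a $\operatorname{Col}(\omega,{<}\kappa)$-extension of $W[x,z]$. The argument is Woodin's (see Bagaria–Bosch [04]).

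Force over $V$ with the filters $h\in V$ that are $\operatorname{Col}(\omega,{<}\sigma)$-generic over $W[x,z]$ for some $\sigma<\kappa$, ordered by end-extension. Given such an $h$ and a real $y$, choose $J$ as in Lemma 7(ii) with $x,z,h,y\in W[J]$. For any large $\rho<\kappa$ there is a $\operatorname{Col}(\omega,\rho)$-generic $J'\in V$ over $W[J]$. By Absorption, $W[J][J']=W[x,z][h']$ for a condition $h'$ of length $\rho+1$ extending $h$.

So the union $H'$ of the generic filter has length $\kappa$, and $W[x,z][H']$ contains every real of $V$. By the $\kappa$-cc of the collapse, $H'$ is generic over $W[x,z]$, and each real of $W[x,z][H']$ appears at a bounded stage, hence in $V$. This proves the claim.

The collapse is homogeneous, so
$$z\in B\iff W[x,z]\models\ \Vdash_{\operatorname{Col}(\omega,<\kappa)}\varphi(x,z,\vec\alpha)^{L(\mathbb R)}.$$
By Lemma 8, $B$ is regular. This completes the proof of the Theorem. $\dashv$

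If we omit the coordinates used for (b), the forcing is a true product. We then obtain regularity for the whole class of sets treated by Solovay.

**Theorem 2.** *Relative to an inaccessible, it is consistent that $\boldsymbol\delta^1_2=\omega_2$ and every set of reals definable from a countable sequence of ordinals is regular.*

**Proof.** Replace $I$ by $I_0$. Lemmas 1–5, 7 and 8 and the proof of (a) go through, with the clauses about other coordinates omitted. Let $B=\{z:\varphi(x,z)\}$ with $x\in\mathrm{ORD}^\omega$. Choose $W$ by Lemma 7, so that $V=W[g][H]$ with $g$ generic for $Q$. For $b\subseteq I_0$ in $W$ we now have $Q\cong (Q\restriction b)\times (Q\restriction(I_0\setminus b))$. If $|b|<\kappa$, the first factor has size $<\kappa$.

Fix a real $z$ and a condition $s\in Q\times\operatorname{Col}(\omega,{<}\kappa)$. Choose $b$ of size $<\kappa$, and $\rho<\kappa$ with $|Q\restriction b|\le|\rho|$, such that
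$$x,z\in W[g\restriction b][H\restriction\rho]\quad\text{and}\quad s\in (Q\restriction b)\times\operatorname{Col}(\omega,{<}\rho).$$
By Absorption, $W[g\restriction b][H\restriction(\rho+1)]$ is an extension of $W[x,z]$ by a filter on $(Q\restriction b)\times\operatorname{Col}(\omega,{<}\rho+1)$ that contains $s$. The remaining parts of $g$ and $H$ are generic over this model. So $V$ is a $Q\times\operatorname{Col}(\omega,{<}\kappa)$-generic extension of $W[x,z]$ by a filter containing $s$.

Since $s$ was arbitrary, $z\in B$ iff every condition of this product forces $\varphi(x,z)$ over $W[x,z]$. Now apply Lemma 8. $\dashv$

I do not know whether the conclusion of Theorem 2 can be combined with (b).

**Remark.** The argument of Friedman–Woodin [96], in its arXiv version, takes certain $\alpha\in(\kappa,\kappa^+)$ and lets $f(\xi)$ be the ordertype of the ordinals in the Skolem hull of $\xi$ in $L_\alpha$. It then makes $f$ $\Delta_1$ in a real $R$ while preserving cardinals. This cannot be done as stated. An ordinal $\xi<\kappa$ is a cardinal of $L$ iff it is one in $L_{f(\xi+1)}$. So "there is an uncountable $L$-cardinal" would be $\Sigma_1$ in $R$, and reflection would give $\omega_1^L<\omega_1^{L[R]}$. The Soundness Condition avoids this, because it asks small models only to decode a wellfounded relation, which need not be the true one. In particular the argument above supplies a proof of the main theorem of that paper.

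## References

Bagaria–Bosch [04] Solovay models and forcing extensions, *Journal of Symbolic Logic* 69, pp. 742–766.

Beller–Jensen–Welch [82] *Coding the Universe*, London Mathematical Society Lecture Note Series 47.

David [82] A very absolute $\Pi^1_2$ real singleton, *Annals of Mathematical Logic* 23, pp. 101–120.

Friedman [94] A large $\Pi^1_2$ set, absolute for set forcings, *Proceedings of the American Mathematical Society* 122, pp. 253–256.

Friedman [97] Coding without fine structure, *Journal of Symbolic Logic* 62, pp. 808–815.

Friedman–Schrittesser [20] *Projective Measure Without Projective Baire*, Memoirs of the American Mathematical Society 267.

Friedman–Woodin [96] $\boldsymbol\delta^1_2$ without sharps, *Proceedings of the American Mathematical Society* 124, pp. 2211–2213; arXiv math/9509209.

Harrington [77] Long projective wellorderings, *Annals of Mathematical Logic* 12, pp. 1–24.

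Jech [03] *Set Theory*, third millennium edition, Springer.

Martin [77] Descriptive set theory: projective sets, in *Handbook of Mathematical Logic*, Barwise (editor), pp. 783–815.

Mathias [77] Happy families, *Annals of Mathematical Logic* 12, pp. 59–111.

Solovay [70] A model of set-theory in which every set of reals is Lebesgue measurable, *Annals of Mathematics* 92, pp. 1–56.

Steel–Welch [98] $\Sigma^1_3$ absoluteness and the second uniform indiscernible, *Israel Journal of Mathematics* 104, pp. 157–190.
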